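# A Short Proof That Myopic Information Acquisition Is Optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liang, Mu and Syrgkanis (2018) study a decision-maker who divides a fixed number of observations each period among correlated Gaussian sources. They show that myopic acquisition is optimal from the first period when that number is large or the environment is separable, and that it is generically optimal after finitely many periods. We give short, self-contained proofs of all three theorems. The large-block theorem follows from an exact formula for the posterior variance, obtained by completing a square. This also gives an explicit block size for every environment. Eventual myopia follows from arranging all possible observations in one list and exchanging late entries for early ones.

**JEL codes:** C44, D81, D83

## 1 Introduction

A Bayesian decision-maker (DM) learns about a real-valued state by sampling from several correlated Gaussian sources, and takes actions as he learns. He is *myopic* if he always takes the observations that most reduce his current uncertainty. Myopia can be costly, since two sources may be valuable together even though neither is valuable alone.

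Liang, Mu and Syrgkanis (2018, henceforth LMS) prove that this cost often vanishes, whatever the payoff function. Myopia is optimal from the start if observations come in large blocks (Theorem 1) or if the environment is separable (Theorem 2). For generic sources and any block size, it is optimal after finitely many periods (Theorem 3). This paper reproves these results by a shorter route.

All three proofs have the same form. We construct a map that improves each allocation of observations, preserves its size, and respects inclusion. A simulation argument shows that a DM who follows the improved allocations can reproduce the behavior of any other DM. It then remains to find the map.

For Theorem 1 the map comes from one identity. The posterior variance equals a term that depends only on the number of observations, plus a quadratic penalty for straying from a fixed line. Optimal allocations therefore stay near the line, and a large step along it raises every coordinate. No derivatives or asymptotic expansions are needed.

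For Theorem 3 the same line suggests an ordering of all possible observations. The map replaces observations that come late in this order by the earliest ones not yet taken. It is defined by one explicit rule, so the proof needs no analysis of the long-run behavior of an optimal strategy.

The appendix contains complete proofs and uses no result of LMS. We do use several of their ideas, which are identified in Section 5.

## 2 Preliminaries

### 2.1 Model

The state is $\theta\sim\mathcal N(\mu^0,V^0)$ in $\mathbb R^K$. The matrix $V^0$ is positive definite, as it is throughout the proofs of LMS. An observation of source $i\in\{1,\dots,K\}$ is
$$X_i=\langle c_i,\theta\rangle+\epsilon_i,\qquad \epsilon_i\sim\mathcal N(0,\sigma_i^2),\quad \sigma_i>0,$$
with fresh independent noise each time. Let $C$ be the matrix with rows $c_i'$. The *environment* is $(V^0,C,\{\sigma_i^2\})$.

**Assumption 1 (Non-Redundancy).** *$C$ is invertible, and no entry in the first row of $C^{-1}$ is zero.*

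In each period $t=1,2,\dots$ the DM selects $B$ observations, with repetition allowed. He sees their realizations and takes an action $a_t$. His payoff $U(a_1,a_2,\dots;\theta_1)$ is an arbitrary measurable function and is not observed along the way.

A *strategy* specifies both kinds of choice as measurable functions of the history and of a private random seed. It is *myopic* in a period if its $B$ observations minimize the posterior variance of $\theta_1$, given the observations already taken.

### 2.2 Normalization

Let $L=C^{-1}\operatorname{diag}(\pm\sigma_1,\dots,\pm\sigma_K)$, with signs chosen so that the first row of $L$ is positive. Put $\xi=L^{-1}\theta$. Up to a known factor, source $i$ reports $\xi_i$ plus standard normal noise. Define
$$P=L'(V^0)^{-1}L,\qquad b=P\mathbf 1,\qquad w_i=\frac{L_{1i}}{\sum_k L_{1k}}>0 .$$
Then $P$ is the prior precision matrix of $\xi$, the weights $w_i$ sum to one, and $\omega=w'\xi$ is a positive multiple of $\theta_1$. We work with $\omega$ from now on.

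A *division* is a vector $q\in\mathbb Z_+^K$ of observation counts, and its *size* is $|q|=\sum_i q_i$. After $q$, the posterior variance of $\omega$ is
$$f(q)=w'M(q)^{-1}w,\qquad M(q)=P+\operatorname{diag}(q).$$
A division is *$t$-optimal* if it minimizes $f$ among divisions of size $t$. We write $n(t)$ for such a division. Inequalities between vectors are coordinatewise.

## 3 Optimality of the Myopic Rule

### 3.1 Replication

**Definition 1.** *One strategy replicates another if both induce the same joint distribution of $(\theta_1,a_1,a_2,\dots)$.*

We show that every strategy is replicated by one whose cumulative division in period $t$ is $n(Bt)$, either for all $t$ or for all large $t$. Such a strategy is myopic in those periods, because no division of size $Bt$ does better.

Replication preserves the expected payoff for every $U$. So whenever an optimal strategy exists, as LMS presume, there is one of the stated form. Randomization is inessential to this conclusion. Fixing the seed does not change the form of the strategy, and if the expected payoff is finite, Fubini's theorem gives a value of the seed that does at least as well as the average.

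### 3.2 Main Results

Let $R$ be the operator norm of $P$, and let $\underline w=\min_i w_i$.

**Theorem 1 (Large Blocks).** *Suppose $B\ge 4(R+1)\sqrt K/\underline w$. Then every strategy is replicated by a myopic strategy that follows the deterministic path $n(B),n(2B),\dots$*

With equal weights the threshold is $4(R+1)K^{3/2}$. Proposition 1 of LMS treats that case and gives $8(R+1)K^{3/2}$.

Call the environment *separable* if $f(q)=F\big(\sum_i g_i(q_i)\big)$ for some convex functions $g_i$ and a strictly increasing function $F$.

**Theorem 2 (Separable Environments).** *In a separable environment, the conclusion of Theorem 1 holds for every $B$, for a suitable choice of the divisions $n(t)$.*

**Theorem 3 (Eventual Myopia).** *Fix $V^0$ and $\{\sigma_i^2\}$. For Lebesgue-almost every $C$ there is a time $T^*$, depending only on the environment, with the following property. For every $B$ and every decision problem, every strategy is replicated by one whose division is $n(Bt)$ in each period $t\ge T^*$. In particular, that strategy is myopic from period $T^*$ on.*

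## 4 Discussion

### 4.1 Intuition for Theorem 1

For a budget of $t$ observations, put
$$s=t+\mathbf 1'P\mathbf 1,\qquad q^*(t)=sw-b .$$
The coordinates of $q^*(t)$ sum to $t$. Lemma 1 shows that every division $q$ of size $t$ satisfies
$$f(q)=\frac1s+\frac{x'M(q)^{-1}x}{s^2},\qquad x=q-q^*(t). \tag{1}$$
Rounding $q^*(t)$ to integers makes $x'M^{-1}x$ of order $1/t$. Since the entries of $M$ are at most of order $t$, only divisions with bounded $x$ can do as well. Meanwhile $q^*(t+B)-q^*(t)=Bw$. For large $B$ this step outweighs the bounded error in each coordinate, so the optimal divisions are nested.

### 4.2 Intuition for Theorem 3

Give the $m$-th observation of source $i$ the *index*
$$\frac{m-\frac12+b_i}{w_i}. \tag{2}$$
When counts are large and roughly balanced, the value of an observation is close to the inverse square of its index. So the DM should take observations in increasing order of index, except perhaps where indices nearly tie.

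A near-tie between two indices is harmless, since either order gives nested divisions. Trouble requires three nearly equal indices, and generically this happens only finitely often.

The three-source example of LMS illustrates both points. The states are independent standard normal, and the sources measure $\theta_1-\theta_2$, $\theta_2-\theta_3$ and $\theta_3$ with unit noise. Here $w=(\frac13,\frac13,\frac13)$ and $b=(3,5,6)$. Formula (1) shows at once that $n(3N+1)=(N+2,N,N-1)$ for $N\ge1$. All large indices tie in triples, and LMS find that $n(t)$ fails to be monotone infinitely often.

### 4.3 What Is Simplified

For Theorem 1, LMS compare the orders of the second derivatives of $f$, derive and then refine the asymptotics of $n(t)$, and compare discrete first-order conditions at two dates. Their explicit bound requires a further argument. Here all of this is replaced by (1) and two elementary inequalities.

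For Theorem 3, LMS select an undominated optimal strategy by Zorn's lemma and estimate its sampling frequencies in three stages. They use equidistribution to show that it meets $n(t)$, and they prove separately that $n(t)$ is eventually monotone. Here one exchange inequality (Lemma 4) gives both the monotonicity and an explicit way to reach $n(t)$ by a fixed date. The Borel–Cantelli step remains, but it reduces to translating arithmetic progressions.

## 5 Related Literature

The model and the three theorems are due to LMS, apart from the general bound in Theorem 1. Our comparisons refer to their May 2018 text. A revision of April 2019 centers on the large-block result, and we have not compared its proofs in detail. We do not treat the extensions in LMS, or their remark on optimality after past deviations.

We take from LMS the change of coordinates, the reduction to nested optimal divisions, and the idea of imitating a less informed DM. Our Lemma 2 is a variant of their Lemma 3, which extends Greenshtein (1996). For Theorem 3 we also adapt their swaps between sources, their inverse-square approximation of marginal values, their generic positivity of marginal values, and their use of Borel–Cantelli to exclude triple near-ties.

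Liang, Mu and Syrgkanis (2022) study a continuous-time model with divisible attention, where no rounding problem arises. They compare strategies in stopping problems through a time change of the posterior mean. The last stage of their optimal path moves in the direction $w$, as $q^*$ does.

Minimizing $f$ over real allocations is a Bayesian $c$-optimal design problem. Its solution belongs to the theory of Elfving (1952), Chaloner (1984), and El-Krunz and Studden (1991), and we claim no novelty for the line $q^*$. The order (2) is Webster's apportionment rule with shifted counts (Balinski and Young, 1982). Pukelsheim and Rieder (1992) use apportionment rules to round experimental designs. The greedy argument for Theorem 2 is classical (see Fox, 1966) and is also the one in LMS.

## 6 Conclusion

The optimality of myopic acquisition rests on two facts. A DM whose posterior variance is always lower can simulate one whose variance is higher. And good allocations lie close to a line along which every count increases. Large blocks make the distance to this line irrelevant, while for generic sources the allocations near it are eventually nested one observation at a time.

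## A Appendix

### A.1 Preliminary Results

Write $M=M(q)$ and $\gamma=M^{-1}w$. Let $\Delta_i(q)=f(q)-f(q+e_i)$ be the value of one more observation of source $i$.

**Lemma 1.** *Identity (1) holds. Moreover, for every $z\in\mathbb R^K$ and every $i$,*
$$\frac{z_i^2}{M_{ii}}\le z'M^{-1}z\le\sum_k\frac{z_k^2}{q_k}, \tag{3}$$
*where the upper bound applies when all $q_k>0$, and*
$$\Delta_i(q)=\frac{\gamma_i^2}{1+[M^{-1}]_{ii}}. \tag{4}$$

*Proof.* We have $M\mathbf 1=q+b=sw+x$ and $\mathbf 1'x=0$, so $\mathbf 1'M\mathbf 1=s$. Hence
$$s^2f(q)=(M\mathbf 1-x)'M^{-1}(M\mathbf 1-x)=s+x'M^{-1}x .$$
The lower bound in (3) is the Cauchy–Schwarz inequality for $M^{1/2}e_i$ and $M^{-1/2}z$. The upper bound follows from $M\succeq\operatorname{diag}(q)$. Equation (4) is the Sherman–Morrison formula for $(M+e_ie_i')^{-1}$. ∎

Since $M\succeq P$, both $M^{-1}$ and $\gamma$ are bounded uniformly in $q$. The equation $M\gamma=w$ therefore gives
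$$q_i\gamma_i=w_i-(P\gamma)_i=O(1). \tag{5}$$

### A.2 Dynamic Comparison of Strategies

Fix a strategy. Let $H_t$ be its history through period $t$, including the seed, and let $d_t$ be its cumulative division. Put $m_t=\mathbb E[\omega\mid H_t]$ and $v_t=f(d_t)$.

The division $d_t$ is determined by $H_{t-1}$, so the choice of sources contributes no factor involving $\xi$ to the likelihood. Ordinary Gaussian updating then gives
$$\omega\mid H_t\sim\mathcal N(m_t,v_t),\qquad m_t\mid H_{t-1}\sim\mathcal N(m_{t-1},\,v_{t-1}-v_t). \tag{6}$$

An *improvement map* is a map $\Phi$ from divisions of size divisible by $B$ to divisions, such that
$$|\Phi(q)|=|q|,\qquad f(\Phi(q))\le f(q),\qquad q\le q'\ \Rightarrow\ \Phi(q)\le\Phi(q').$$

**Lemma 2 (Simulation).** *If $\Phi$ is an improvement map, then every strategy $S$ is replicated by a strategy whose divisions all lie in the range of $\Phi$.*

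*Proof.* Under $S$, define
$$\hat v_t=f(\Phi(d_t))\le v_t,\qquad z_t=m_t+\sqrt{v_t-\hat v_t}\;\eta_t,$$
where the $\eta_t$ are standard normal and independent of everything else.

An imitator maintains a fictitious history $\tilde H_t$ for $S$, starting with a freshly drawn seed. For him, $d_t,m_t,v_t,\hat v_t$ denote the same functions as above, evaluated at the fictitious history. In period $t$ he does three things.

1. He reads $d_t$ from $\tilde H_{t-1}$ and brings his real division up to $\Phi(d_t)$. This takes exactly $B$ observations. Let $\hat m_t$ be his real posterior mean of $\omega$.
2. He extends $\tilde H_{t-1}$ to $\tilde H_t$ by drawing from the conditional law of $H_t$ given $(H_{t-1},z_t)=(\tilde H_{t-1},\hat m_t)$.
3. He takes the action that $S$ prescribes at $\tilde H_t$.

We claim that $(\tilde H_t,\hat m_t)$ has the same law as $(H_t,z_t)$. This is clear for $t=0$. If it holds for $t-1$, then
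$$\hat m_{t-1}\mid\tilde H_{t-1}\sim\mathcal N(m_{t-1},\,v_{t-1}-\hat v_{t-1}).$$
Apply (6) to the imitator. Given all he knows after period $t-1$, the increment $\hat m_t-\hat m_{t-1}$ is $\mathcal N(0,\hat v_{t-1}-\hat v_t)$, and this variance is determined by $\tilde H_{t-1}$. Therefore
$$\hat m_t\mid\tilde H_{t-1}\sim\mathcal N(m_{t-1},\,v_{t-1}-\hat v_t).$$
By (6), this is also the law of $z_t$ given $H_{t-1}$. So $(\tilde H_{t-1},\hat m_t)$ has the law of $(H_{t-1},z_t)$, and step 2 yields the claim for $t$.

Finally, given all the imitator knows after period $t$, the error $\omega-\hat m_t$ is $\mathcal N(0,\hat v_t)$. Together with the claim, this gives $\omega\mid\tilde H_t\sim\mathcal N(m_t,v_t)$. Thus $(\omega,\tilde H_t)$ has the law of $(\omega,H_t)$ for every $t$. These laws determine the joint law of $\omega$ and the whole action sequence. ∎

### A.3 Proof of Theorem 1 (Large Blocks)

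Let $t\ge B$, so that $s\ge B$. Since $|b_i|\le R\sqrt K$ and $P_{ii}\le R$, the hypothesis on $B$ gives
$$|b_i|+1\le \tfrac14 sw_i,\qquad P_{ii}\le\tfrac14 sw_i .$$
Round each coordinate of $q^*(t)$ up or down so that the sum remains $t$. The resulting division has $|x_k|\le1$ and $q_k\ge\frac34 sw_k$ for every $k$. By (3), it satisfies
$$x'M^{-1}x\le\frac{4K}{3s\underline w}.$$

Now take any division of size $t$ with $|x_i|\ge Bw_i/2$ for some $i$. Then
$$M_{ii}=P_{ii}+sw_i-b_i+x_i\le\tfrac32 sw_i+|x_i|.$$
Using (3), the monotonicity of $y^2/(a+y)$ in $y\geq0$, and $B\le s$, we get
$$x'M^{-1}x\ \ge\ \frac{x_i^2}{\frac32 sw_i+|x_i|}\ \ge\ \frac{(Bw_i/2)^2}{2sw_i}\ =\ \frac{B^2w_i}{8s}\ \ge\ \frac{2K}{s\underline w}.$$
By (1), such a division is not $t$-optimal. Hence
$$|n_i(t)-q_i^*(t)|<Bw_i/2\qquad\text{for all } i \text{ and all } t\ge B.$$
Since $q^*(t+B)-q^*(t)=Bw$, it follows that $n(t+B)\ge n(t)$. Also $n(B)\ge n(0)=0$. So $\Phi(q)=n(|q|)$ is an improvement map, and Lemma 2 proves the theorem. ∎

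### A.4 Proof of Theorem 2 (Separable Environments)

Starting from $q=0$, repeatedly add one observation from a source with the smallest increment $g_i(q_i+1)-g_i(q_i)$. By convexity, the increments of each source are nondecreasing. So after $t$ steps, no increment that has been used exceeds one that has not. The resulting division minimizes $\sum_i g_i(q_i)$, and hence $f$, among divisions of size $t$. Take it as $n(t)$. These divisions are nested, so Lemma 2 applies with $\Phi(q)=n(|q|)$. ∎

### A.5 Preparation for the Proof of Theorem 3

List all observations in increasing order of the index (2), breaking ties arbitrarily. The position of an observation in this list is its *rank*. Let $\pi_T$ be the index at rank $T$. Because $\sum_i w_i=1$, we have $\pi_T=T+O(1)$.

We identify a division with the set of ranks of its observations, so that $\le$ becomes inclusion. The set $[T]=\{1,\dots,T\}$ is a division. Call $T\geq1$ a *break* if
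$$\pi_{T+1}-\pi_T\ge T^{-2/3}.$$

#### A.5.1 Two Generic Properties

**Lemma 3.** *Fix $V^0$ and $\{\sigma_i^2\}$. For almost every $C$:*

*(a) for all large $T$, at least one of $T$ and $T+1$ is a break;*

*(b) for every source $j$ and every $N\geq 0$, $\ \inf\{\Delta_j(q):q_j\le N\}>0$.*

*Proof.* Assumption 1 holds for almost every $C$. For each sign pattern of the first row of $C^{-1}$, the map $C\mapsto L$ is a diffeomorphism onto the invertible matrices with positive first row. So it suffices to prove the claims for almost every such $L$.

*(a)* Suppose $T\ge3$ and neither $T$ nor $T+1$ is a break. Then $\pi_{T+2}-\pi_T<2T^{-2/3}<1$. Indices from a single source are at least $1$ apart, so these three indices come from distinct sources. This settles the case $K\le2$.

Let $K\ge3$. The observation at rank $T$ is the $m$-th of its source for some $m\le T$. It therefore suffices to show, for distinct $i,j,k$, that only finitely many of the following events occur:

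> $\mathcal E_m$: the $m$-th index of source $i$ is within $2m^{-2/3}$ of an index of source $j$, and also of an index of source $k$.

Put $r=(V^0)^{-1}L\mathbf 1$, so that $b=L'r$. Discard the null set where $r_2=0$. Replace $L$ by $L+e_2h'$, where $\mathbf 1'h=0$. This leaves $w$ and $r$ unchanged and turns $b$ into $b+r_2h$. Relative to the indices of source $i$, those of sources $j$ and $k$ are translated by the two coordinates of
$$r_2\left(\frac{h_j}{w_j}-\frac{h_i}{w_i},\ \frac{h_k}{w_k}-\frac{h_i}{w_i}\right).$$
This linear map sends $\mathbb R^K$ onto $\mathbb R^2$ and vanishes at $h=w\notin\mathbf 1^\perp$. Hence it also sends $\mathbf 1^\perp$ onto $\mathbb R^2$.

Draw $h$ uniformly from any ball in $\mathbf 1^\perp$. The two translations then have a bounded joint density with bounded support. The event $\mathcal E_m$ confines each of them to a bounded number of intervals of length $4m^{-2/3}$. So $\mathbb P(\mathcal E_m)=O(m^{-4/3})$, which is summable. By Borel–Cantelli, only finitely many $\mathcal E_m$ occur for almost every $h$. Fubini's theorem, applied to the parallel affine spaces $\{L+e_2h':\mathbf 1'h=0\}$, gives (a).

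*(b)* If (b) fails, then by (4) there is a sequence of divisions with $q_j\le N$ and $\gamma_j\to0$. Pass to a subsequence on which $q_k$ is constant for $k$ in some set $J\ni j$ and tends to infinity for $k\notin J$. By (5), $\gamma_k\to0$ for $k\notin J$. The rows of $M\gamma=w$ indexed by $J$ then give, in the limit,
$$\big[(P_{JJ}+\operatorname{diag}(q_J))^{-1}w_J\big]_j=0 .$$
As $j$, $J$ and $q_J$ vary, these are countably many rational equations in $L$.

None of them is an identity. Indeed, take $L=(V^0)^{1/2}O$, with $O$ an orthogonal matrix that makes the first row of $L$ positive. Then $P=I$, and the left side equals $w_j/(1+q_j)>0$. So each equation holds only on a null set. ∎

#### A.5.2 The Exchange Inequality

**Lemma 4.** *Assume property (b), and let $T$ be a sufficiently large break. Suppose a division omits some rank at most $T$ and contains some rank above $T$. Then replacing its highest rank by its lowest omitted rank strictly lowers $f$.*

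*Proof.* Let the highest rank belong to source $i$ and the lowest omitted rank to source $j$. Then $i\ne j$, since within a source the omitted observations rank above the included ones. Write the division as $q+e_i$. We must show $\Delta_j(q)>\Delta_i(q)$. All implied constants below depend only on the environment.

Put $y_k=q_k+b_k$, and let $p_k=(y_k+\frac12)/w_k$ be the index of the next observation of source $k$ at $q$. Write $\ell=p_j$ and $u=p_i$. Then
$$\ell\le\pi_T<\pi_{T+1}\le u,\qquad \ell\le p_k\le u+O(1)\quad\text{for all }k. \tag{7}$$
The last bound holds because either $q_k=0$ or $p_k-1/w_k\le u$.

*Case 1: $\ell$ is large.* Put $\delta=1-\ell/u$ and
$$\varepsilon=\frac1\ell-\frac1u+\frac1{\ell^2}=\frac\delta\ell+\frac1{\ell^2}.$$
Write $M=\operatorname{diag}(y)+E$, where $E=P-\operatorname{diag}(b)$ satisfies $E\mathbf 1=0$. By (7), the vector $\bar\gamma$ with coordinates $w_k/y_k$ equals $\ell^{-1}\mathbf 1+O(\varepsilon)$. Hence $E\bar\gamma=O(\varepsilon)$.

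Since $M\bar\gamma=w+E\bar\gamma$, we have $\gamma=\bar\gamma-M^{-1}E\bar\gamma$. So $E\gamma=O(\varepsilon)$ as well, and
$$y_k\gamma_k=w_k-(E\gamma)_k=w_k\big(1+O(\varepsilon)\big).$$
By (3), $[M^{-1}]_{kk}$ lies between $1/(q_k+P_{kk})$ and $1/q_k$. Thus
$$1+[M^{-1}]_{kk}=\Big(1+\frac1{2y_k}\Big)^2\big(1+O(\ell^{-2})\big).$$
Substituting these two estimates into (4) gives $\Delta_k(q)=p_k^{-2}(1+O(\varepsilon))$. Therefore
$$\frac{\Delta_i(q)}{\Delta_j(q)}=(1-\delta)^2\big(1+O(\varepsilon)\big). \tag{8}$$

If $u\ge2\ell$, then $\delta\ge\frac12$. Otherwise $T=O(\ell)$ by (7), and $\delta\ge T^{-2/3}/(2\ell)$ because $T$ is a break. In both cases $\ell^{-5/3}=O(\delta)$, so $\varepsilon=O(\delta\ell^{-1/3})$. Hence (8) is less than $1$ once $\ell$ exceeds a constant $\ell_0$ that depends only on the environment.

*Case 2: $\ell\le\ell_0$.* Now $q_j$ is bounded, so $\Delta_j(q)$ is bounded away from zero by (b). On the other hand, $q_i\ge w_iT-O(1)$ by (7). Equations (4) and (5) give $\Delta_i(q)\le\gamma_i^2=O(T^{-2})$, which is smaller when $T$ is large. ∎

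### A.6 Proof of Theorem 3 (Eventual Myopia)

Take $C$ as in Lemma 3. Fix a break $T$ so large that (a) holds from $T$ on and Lemma 4 applies to every break from $T$ on.

*Optimal divisions are nested from $T$ on.* Let $T'\ge T$ be a break. By Lemma 4, an optimal division of any size either contains $[T']$ or is contained in it. Now let $t\ge T$. If $t$ is a break, then $n(t)=[t]\subseteq n(t+1)$. Otherwise $t+1$ is a break, and $n(t)\subseteq[t+1]=n(t+1)$.

*The improvement map.* For $|q|\ge T$, let $\Phi(q)=n(|q|)$. For $|q|\le T$, obtain $\Phi(q)$ by repeatedly replacing the highest rank by the lowest omitted rank, until no rank exceeds $T$. Lemma 4 applies at each step, so $f(\Phi(q))\le f(q)$. At size $T$, both definitions give $[T]$.

It remains to check that $\Phi$ respects inclusion, and it is enough to add one observation at a time. From size $T$ on, this was shown above. For $|q|\le T$, the construction gives
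$$[T]\setminus\Phi(q)=\text{the }T-|q|\text{ largest elements of }[T]\setminus q .$$
If $|q|<T$, adding an observation to $q$ removes at most one element from $[T]\setminus q$ and lowers $T-|q|$ by one. The displayed set can therefore only shrink, so $\Phi(q)$ grows.

Thus $\Phi$, restricted to sizes divisible by $B$, is an improvement map for every $B$. By Lemma 2, every strategy is replicated by one whose division in period $t$ is $n(Bt)$ whenever $Bt\ge T$. The theorem follows with $T^*=T$, which depends only on the environment. ∎
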